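\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\CH}{ConvHull}
\DeclareMathOperator{\sys}{sys}
\newcommand{\hil}{\mathrm{d}_{\Omega}}
\newcommand{\partiali}{\partial_{\mathrm i}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
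\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}

\begin{document}

\title[Finite volume groups with polyhedral faces]{Finite volume convex projective groups with polyhedral boundary faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Islam and Zimmer showed that a convex co-compact subgroup of $\PGL_d(\Rb)$ whose boundary faces have dimension at most one is hyperbolic relative to virtually Abelian subgroups of rank two. We replace compactness of the convex core by finiteness of volume, and we allow the faces to be polytopes of any dimension. With no assumption on the ends, we show that the group is finitely generated and hyperbolic relative to virtually Abelian stabilizers of simplices and virtually polycyclic stabilizers of cusps. This extends Benoist's description of the triangles in a closed convex projective $3$-manifold to finite volume. We also treat arbitrary faces. When the cusps are convex, the group is hyperbolic relative to its cusp groups and an almost malnormal family of saturated subgroups exactly when every $\Zb^2$ is peripheral.
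\end{abstract}

\maketitle

\section{Introduction}

This paper is about the relation between the boundary faces of a properly convex domain and the relative hyperbolicity of a discrete group acting on it. Islam--Zimmer~\cite{IZ} found such a relation for convex co-compact groups with one dimensional faces. We extend it to groups whose convex core has finite volume, and to faces of any dimension.

We begin with some notation. Let $\Omega\subset\Pb(\Rb^d)$ be a properly convex domain, with Hilbert metric $\hil$ and projective automorphism group $\Aut(\Omega)$. For a discrete group $\Gamma\subset\Aut(\Omega)$, let $\Lc_\Omega(\Gamma)\subset\partial\Omega$ be the set of accumulation points of all the $\Gamma$-orbits in $\Omega$, and let $\Cc_\Omega(\Gamma)$ be its convex hull in $\Omega$. Following~\cite{DGK}, an infinite $\Gamma$ is \emph{convex co-compact} if $\Gamma\backslash\Cc_\Omega(\Gamma)$ is non-empty and compact.

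\begin{theorem}[Islam--Zimmer~\cite{IZ}]\label{thm:IZ}
For a convex co-compact group $\Gamma\subset\Aut(\Omega)$ with $\Cc=\Cc_\Omega(\Gamma)$, these conditions are equivalent:
\begin{enumerate}
\item the boundary faces of $\Omega$ meeting $\overline{\Cc}$ have dimension at most one,
\item the properly embedded triangles in $\Cc$ form a closed and discrete family,
\item $\Cc$ is hyperbolic relative to a family of properly embedded triangles,
\item $\Gamma$ is hyperbolic relative to virtually Abelian subgroups of rank two.
\end{enumerate}
\end{theorem}

The substance of this theorem is that (1) implies the other conditions. We will prove an implication of this kind for the following class of groups.

\begin{definition}
A triple $(\Omega,\Cc,\Gamma)$ is \emph{convex co-finite} if $\Gamma\subset\Aut(\Omega)$ is infinite, discrete, and virtually torsion-free, $\Cc\subset\Omega$ is a non-empty closed convex $\Gamma$-invariant set with $\Lc_\Omega(\Gamma)\subset\overline{\Cc}$, and the $1$-neighborhood of $\Gamma\backslash\Cc$ in $\Gamma\backslash\Omega$ has finite Hilbert volume. Its \emph{ideal boundary} is $\Lambda:=\overline{\Cc}\cap\partial\Omega$, and its \emph{ideal faces} are the faces of $\overline{\Cc}$ contained in $\Lambda$.
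\end{definition}

Convex co-compact groups give such triples, with $\Cc=\Cc_\Omega(\Gamma)$. So do finite volume properly convex manifolds, with $\Cc=\Omega$. We do not assume that $\Gamma$ is finitely generated.

Two points of $\Lambda$ are \emph{adjacent} if the segment between them lies in $\Lambda$. The classes of the equivalence relation generated by adjacency are the \emph{components} of $\Lambda$. If $g\in\Gamma$ has infinite order and $o\in\Cc$, then the accumulation points of $(g^no)_{n\geq0}$ lie in a single component $Z(g)$. Let $\tau(g):=\inf_{u\in\Omega}\hil(u,gu)$.

\begin{definition}
A component $Z$ is a \emph{cusp} if for every $\epsilon>0$ there is an infinite order element $g\in\Gamma$ with $Z(g)=Z$ and $\tau(g)<\epsilon$.
\end{definition}

\begin{theorem}\label{thm:main}(see Section~\ref{sec:main})
Suppose $(\Omega,\Cc,\Gamma)$ is convex co-finite and every ideal face is a polytope. Let $\Sc$ be the family of maximal properly embedded simplices in $\Cc$ of dimension at least two. Then:
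\begin{enumerate}
\item $\Sc$ is locally finite and consists of finitely many $\Gamma$-orbits. The stabilizer of each $S\in\Sc$ acts co-compactly on $S$ and is virtually $\Zb^{\dim S}$.
\item There are finitely many orbits of cusps. Each cusp is a closed ideal face and has a virtually polycyclic stabilizer.
\item Every component is a point, a cusp, or the boundary of some $S\in\Sc$.
\item $\Gamma$ is finitely generated and hyperbolic relative to the stabilizers of the cusps and of the simplices in $\Sc$. Its Bowditch boundary is the space of components.
\end{enumerate}
In particular this holds if the boundary faces of $\Omega$ meeting $\overline{\Cc}$ have dimension at most one, and then $\Sc$ consists of triangles.
\end{theorem}

\begin{remark}
A convex co-compact group has no cusps, so Theorem~\ref{thm:main} contains the implications $(1)\Rightarrow(2),(3),(4)$ of Theorem~\ref{thm:IZ}. The proof in~\cite{IZ} moves points near the boundary back into a compact set and takes a limit. In finite volume this can fail, and most of our work goes into showing that simplices stay out of the thin part.
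\end{remark}

\begin{remark}
The earlier results in finite volume that we know of assume strict convexity or prescribe the ends. Cooper--Long--Tillmann~\cite{CLT} treat strictly convex manifolds. They also show that, for a tame finite volume manifold with parabolic ends, strict convexity is equivalent to hyperbolicity relative to the ends. Crampon--Marquis, with a correction by Blayac--Marquis~\cite{CM}, treat finite volume cores in strictly convex domains with $C^1$ boundary. Choi~\cite{Choi} and Cooper--Tillmann~\cite{CT} consider ends of specified types, such as generalized cusps. Non-compact finite volume manifolds which are not strictly convex exist in every dimension at least three~\cite{BM}.
\end{remark}

In dimension three the hypothesis on faces can be dropped. For closed manifolds the next result follows from Benoist's work~\cite{B06}.

\begin{corollary}\label{cor:three}(see Section~\ref{sec:three})
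Suppose $M=\Gamma\backslash\Omega$ is a properly convex $3$-manifold of finite volume and $\Omega$ is not a cone over a planar domain. Then the properly embedded triangles in $\Omega$ have disjoint closures and project to finitely many embedded tori and Klein bottles. Every non-trivial segment in $\partial\Omega$ lies in the boundary of such a triangle or in a cusp, and $\Gamma$ is hyperbolic relative to virtually Abelian subgroups of rank at most two.
\end{corollary}

\subsection{Arbitrary faces}
There are relatively hyperbolic convex co-compact groups whose faces are not polytopes and whose peripheral subgroups are not virtually solvable~\cite{BV}. Weisman~\cite{W} and Islam--Zimmer~\cite{IZb} characterize relative hyperbolicity in this generality, by conditions which require control of every boundary segment or every properly embedded triangle. Our second theorem shows that it is enough to control the subgroups isomorphic to $\Zb^2$.

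\begin{definition}
An infinite subgroup $P\subset\Gamma$ is \emph{saturated} if it acts co-compactly on a non-empty closed convex set $X\subset\Cc$ such that $\partiali X:=\overline X\cap\partial\Omega$ is a union of components. We then write $\Lambda(P):=\partiali X$.
\end{definition}

A family $\{P_1,\dots,P_m\}$ is \emph{almost malnormal} if $\gamma P_i\gamma^{-1}\cap P_j$ is finite unless $i=j$ and $\gamma\in P_i$.

\begin{theorem}\label{thm:general}(see Section~\ref{sec:general})
Suppose $(\Omega,\Cc,\Gamma)$ is convex co-finite, every cusp is convex, and $\{P_1,\dots,P_m\}$ is an almost malnormal family of saturated subgroups. The following are equivalent:
\begin{enumerate}
\item every subgroup isomorphic to $\Zb^2$ preserves a cusp or is conjugate into some $P_i$,
\item every non-trivial segment in $\Lambda$ lies in a cusp or in a translate of some $\Lambda(P_i)$,
\item $\Gamma$ is hyperbolic relative to $P_1,\dots,P_m$ and the stabilizers of the cusps.
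\end{enumerate}
\end{theorem}

For convex co-compact groups the statement becomes purely group theoretic. A subgroup is \emph{strongly quasi-convex} if quasi-geodesics with endpoints on it stay within a distance of it that depends only on their constants.

\begin{corollary}\label{cor:cc}(see Section~\ref{sec:general})
A convex co-compact group is hyperbolic relative to a finite family of infinite subgroups if and only if the family is almost malnormal, its members are strongly quasi-convex, and every $\Zb^2$ is conjugate into one of them.
\end{corollary}

\begin{remark}
The implication $(1)\Rightarrow(2)$ is a closing lemma for flats, in the spirit of Bangert--Schroeder's theorem for analytic manifolds~\cite{BS}. We do not know whether Theorem~\ref{thm:general} holds without convexity of the cusps, or whether ``undistorted'' suffices in Corollary~\ref{cor:cc}. We do not treat the naive convex co-compact groups of~\cite{IZ}, since we need the condition $\Lc_\Omega(\Gamma)\subset\overline\Cc$.
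\end{remark}

\section{Preliminaries}\label{sec:prelim}

For the rest of the paper we fix a convex co-finite triple $(\Omega,\Cc,\Gamma)$, a point $o\in\Cc$, and a torsion-free normal subgroup $\Gamma_0\subset\Gamma$ of finite index. We pass to subsequences freely.

\subsection{Cones}
Let $V=\Rb^d$, let $C\subset V$ be an open convex cone over $\Omega$, and let $K\subset\overline C$ be the closed cone over $\overline\Cc$. A non-zero vector of $\overline C$ and its image in $\overline\Omega$ are denoted by the same letter. We lift $\Gamma$ to the matrices of determinant $\pm1$ preserving $C$, and set $G:=\Rb_{>0}\Gamma$. The \emph{closed} dual cone of $C$ is denoted $C^*$.

Write $v\leq w$ if $w-v\in\overline C$. For $u,v\in C$ we have
$$\hil(u,v)=\tfrac12\log\inf\{\mu/\nu:\nu u\leq v\leq\mu u,\ \nu>0\},$$
and $|w|_u:=\inf\{t:-tu\leq w\leq tu\}$ is a norm on $V$. The \emph{face} of $x\in\overline C$ is
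$$F(x):=\{w:t^{-1}x\leq w\leq tx\text{ for some }t>0\}.$$
The \emph{rank} of a convex cone is the dimension of its span. A face is \emph{non-trivial} if its rank is at least two. For $x\in\partial C$, let $V_x$ be the common kernel of the elements of $C^*$ vanishing at $x$.

A \emph{slice} is a non-empty intersection of $C$ with a linear subspace. If $A$ and $B$ are cones with independent spans, we write $A*B$ for $A+B$. We write $A*p$ when $B$ is the open ray through $p$. Triangles and simplices are always properly embedded, that is, they are slices.

We use the following standard facts without comment.
\begin{itemize}
\item Two sequences at bounded distance in $\Omega$ have their limits in the same face.
\item Metric neighborhoods of convex sets are convex~\cite{CLT}. We write $\Nc(X)$ for the closed $1$-neighborhood of $X$.
\item The simplices of a given dimension meeting a compact set form a compact family.
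\item A family of linear or bilinear maps which are positive on given open cones is bounded once its values at one interior point are bounded.
\item $\GL(V)$ acts co-compactly on the space of pairs consisting of a proper open convex cone and a vector in it (Benz\'ecri~\cite{Bz}).
\end{itemize}

\subsection{Limits of automorphisms}
The next lemma is well known, see~\cite{IZa}.

\begin{lemma}\label{lem:limits}
Suppose $\gamma_k\in\Gamma$ are distinct, $\gamma_k/\|\gamma_k\|\to T$, and $\gamma_k^{-1}/\|\gamma_k^{-1}\|\to T'$. Then $x:=To$ and $y:=T'o$ lie in $\Lambda$, $T(C)\subset F(x)$, and $\ker T\cap C=\emptyset$. If $z_k\to z$ in $\overline\Cc$, then either $Tz=0$ and $z$ is adjacent to $y$, or $\gamma_kz_k\to Tz$ and $Tz$ is adjacent to $x$.
\end{lemma}

\begin{proof}
The first assertions hold because $T$ is non-zero and preserves $\overline C$, and $\Gamma$ acts properly. For the last one, note that $TT'=0$, so $Ty=0$.
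\end{proof}

Suppose $g$ has infinite order and $\gamma_k=g^{n_k}$ with $n_k\to\infty$. By the Jordan normal form, all the limits $T$ have the same image, and the eigenvalues of $g$ on this image have the maximal modulus $\lambda_1(g)$. Since $T(C)$ is open in the image, the face $F(To)$ does not depend on $T$. So $Z(g)$ is well defined. The centralizer of $g$ preserves this face. Lemma~\ref{lem:limits} also gives the following.

\begin{observation}\label{obs:invariant}
If a component contains a non-empty closed $g$-invariant set, then it is $Z(g)$ or $Z(g^{-1})$.
\end{observation}

Let $\lambda_d(g)$ be the smallest modulus of an eigenvalue. Then $\tau(g)=\frac12\log(\lambda_1(g)/\lambda_d(g))$ by~\cite{CLT}. If $\mu>\lambda_1(g)$ and $0<\nu<\lambda_d(g)$, then
$$u=\sum_{n\geq0}\mu^{-n}g^no+\sum_{n\geq1}\nu^ng^{-n}o$$
satisfies $\nu u\leq gu\leq\mu u$. So $\tau(g)$ is also the infimum of the displacement on any non-empty closed convex $g$-invariant subset of $\Omega$.

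\subsection{Rescaling along a ray}
We need a precise form of an argument of Benz\'ecri and Benoist~\cite{Bz,B06}. In the next lemma $C$ may be any proper open convex cone.

\begin{lemma}\label{lem:rescale}
Suppose $u\in C$, $x\in\partial C\setminus\{0\}$, $t_k\to\infty$, and $g_k\in\GL(V)$ satisfy $g_k(C,u+t_kx)\to(C_\infty,u_\infty)$. Along a subsequence,
$$g_k\to R,\qquad t_kg_k|_{\Span F(x)}\to\iota,\qquad t_k^{-1}g_k^{-1}\to T.$$
The map $\iota$ is injective, $\ker R=V_x$, $T(C_\infty)=F(x)$, and $R(C)*\iota F(x)$ is a slice of $C_\infty$. Further, $Rv\in R(C)$ if and only if $v+tx\in C$ for some $t$.
\end{lemma}

\begin{proof}
The three sequences are bounded by positivity. Let $A=C+\Rb x$. This is the set where all the non-zero elements of $C^*$ vanishing at $x$ are positive, so its lineality space is $V_x$. Since $Rx=0$, we have $R(A)=R(C)$.

The map $j(v,w)=Rv+\iota w$ sends $A\times F(x)$ into $\overline{C_\infty}$ and sends $(u,x)$ to $u_\infty$. So it sends $A\times F(x)$ into $C_\infty$. Conversely, if $j(v,w)\in C_\infty$, then $v+t_kw\in C$ for large $k$, and hence $w\in\overline{F(x)}$ and $v\in A$. Thus $j^{-1}(C_\infty)=A\times F(x)$, and $\ker j=V_x\times\{0\}$. Finally $Tj(v,w)=w$, and $T$ is positive with $Tu_\infty=x$. So $T(C_\infty)=F(x)$.
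\end{proof}

When $g_k\in G$ and $u\in\Cc$ we call this a \emph{rescaling towards $x$}. A point $x\in\Lambda$ is \emph{conical} if a rescaling towards $x$ exists. This means that a ray to $x$ returns to a compact subset of $\Gamma\backslash\Cc$ at arbitrarily late times. Since $T(C)=F(x)$,
\begin{equation}\label{eq:full}
F(x)\subset\Lc_\Omega(\Gamma)\subset\Lambda\quad\text{for every conical point }x.
\end{equation}

\begin{lemma}\label{lem:centralizer}
Suppose $x\in\Lambda$ and $\gamma_1,\dots,\gamma_n\in\Gamma$ preserve $F(x)$. Then the $\gamma_i$ have bounded displacement on $[o,x)$. If $x$ is conical, there are $h_k\in\Gamma_0$ commuting with every $\gamma_i$ such that $h_ko$ converges to a point of $F(x)$.
\end{lemma}

\begin{proof}
The vectors $o+tx$ and $\gamma_io+t\gamma_ix$ are comparable, uniformly in $t\geq0$. If $x$ is conical, choose distinct $f_k\in\Gamma_0$ with $f_ko$ at bounded distance from the ray. The elements $f_k^{-1}\gamma_if_k$ lie in a finite set, so we may assume they do not depend on $k$. Take $h_k=f_kf_1^{-1}$.
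\end{proof}

\section{The thin part}\label{sec:thin}

For $u\in\Cc$ let $\sys(u):=\min\{\hil(u,gu):g\in\Gamma_0\setminus\{1\}\}$. By Benz\'ecri's theorem, balls of a given radius have volume bounded below. So $\Gamma$ acts co-compactly on $\{\sys\geq\epsilon\}$ for every $\epsilon>0$. It follows that the distance from $u$ to this set tends to infinity as $\sys(u)\to0$.

A \emph{labeling} is a $\Gamma$-equivariant map $g\mapsto E(g)$ on $\Gamma_0\setminus\{1\}$ such that $E(g)=E(h)$ whenever $g$ and $h$ have commuting non-trivial powers. A value $E$ is \emph{thin} if it is the label of elements with arbitrarily small $\tau$.

\begin{lemma}\label{lem:labels}
A labeling has finitely many orbits of thin values. For all small $\epsilon>0$, the sets
$$\Uc_E:=\{u\in\Cc:\hil(u,gu)<\epsilon\text{ for some $g$ with }E(g)=E\},\qquad E\text{ thin},$$
form a locally finite partition of $\{\sys<\epsilon\}$ into non-empty open subsets of $\Cc$. The stabilizer of $E$ acts co-compactly on the frontier $\partial\Uc_E$ of $\Uc_E$ in $\Cc$.
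\end{lemma}

\begin{proof}
By the Margulis lemma~\cite[Theorem 0.1]{CLT}, there is $\mu>0$ such that the elements of $\Gamma_0$ moving a point $u$ less than $\mu$ generate a virtually nilpotent group. If this group is non-trivial, then it has a finite index subgroup with non-trivial center. So all its non-trivial elements have the same label $E(u)$, which is locally constant on $\{\sys<\mu\}$.

If $\tau(g)<\mu/2$, choose $u\in\Cc$ with $\hil(u,gu)<\mu/2$. Move from $u$ towards $o$, stopping at $o$ or when $\sys$ reaches $\mu/2$. The label does not change and we stop in a fixed co-compact set. So the labels of such elements $g$ form finitely many orbits, and for small $\epsilon$ every $g$ with $\tau(g)<\epsilon$ has a thin label. Local finiteness follows from discreteness. The last assertion follows from local finiteness, since $\partial\Uc_E\subset\{\sys\geq\epsilon\}$.
\end{proof}

\begin{proposition}\label{prop:cusps}
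Suppose every cusp is convex. Then:
\begin{enumerate}
\item The cusps are closed and form finitely many orbits. Each is equal to $Z(g)=Z(g^{-1})$ for some $g$.
\item Points of $\Lambda$ outside the cusps are conical. There is $\epsilon>0$ such that every line in $\Cc$ with endpoints in $\Lambda$ meets $\{\sys\geq\epsilon\}$.
\item $\sys$ has a positive lower bound on the union of the triangles in $\Cc$.
\end{enumerate}
\end{proposition}

\begin{proof}
A convex component is closed, since its closure is a convex subset of $\Lambda$. By Observation~\ref{obs:invariant}, $E(g)=\{Z(g),Z(g^{-1})\}$ is a labeling. A thin value $\{Z,Z'\}$ consists of cusps. Suppose $Z\neq Z'$. Then the lines from $Z$ to $Z'$ lie in $\Omega$ and meet a fixed compact set. Each $g$ with this label fixes a point in $Z$ and a point in $Z'$, so it translates one of these lines by at most $\tau(g)$. This contradicts discreteness. So the thin values are the cusps, and (1) follows.

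We claim that $\overline{\Uc_Z}\cap\Lambda\subset Z$. Suppose $u_k\to w\in\Lambda$, $\hil(u_k,g_ku_k)<\epsilon$, and $Z(g_k)=Z$. If $g_k$ is constant, then it preserves $F(w)$, so $w\in Z$ by Observation~\ref{obs:invariant}. Otherwise take $T,x,y$ as in Lemma~\ref{lem:limits}. The eigenvalues of $g_k$ are bounded, so $T$ is nilpotent. The last non-zero vector $T^jo$ is adjacent to both $x$ and $y$. Applying the lemma to a point of $Z$ now shows that $x,y\in Z$. Applying it to $u_k$ shows that either $w$ is adjacent to $y$, or $Tw\in F(w)$ is adjacent to $x$. This proves the claim, and the claim implies (2).

No triangle is contained in $\Uc_Z$, since $Z$ is convex. So if (3) fails, there are triangles containing longer and longer segments which lie in some $\overline{\Uc_Z}$ and start on $\partial\Uc_Z$. Translating and taking a limit gives a triangle containing a ray in some $\overline{\Uc_Z}$. Its boundary meets $Z$ and so lies in $Z$, which is impossible.
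\end{proof}

\section{A criterion for relative hyperbolicity}\label{sec:criterion}

A \emph{saturated family} $\Xc$ is a union of finitely many $\Gamma$-orbits of unbounded closed convex sets $X\subset\Cc$ such that $\Stab_\Gamma(X)$ acts co-compactly on $X$ and $\partiali X$ is a union of components. Such a family is locally finite. We set $\Lambda_\Xc:=\Lambda\setminus\bigcup_{X\in\Xc}\partiali X$.

The proof of the next lemma uses a familiar device from the study of isolated flats~\cite{HK,IZ}: take a limit at the place where two sets begin to separate.

\begin{lemma}\label{lem:absorb}
Let $\Xc$ be a saturated family.
\begin{enumerate}
\item The triangles with boundary in $\Lambda_\Xc$ form a closed family.
\item If $x\in\Lambda_\Xc$ is conical and $F(x)$ is non-trivial, then in every rescaling towards $x$ the slice $\iota F(x)*Ru$ has boundary in $\Lambda_\Xc$.
\end{enumerate}
\end{lemma}

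\begin{proof}
If a triangle in $\Cc$ has a boundary point in $\partiali X$, or contains a ray in $\Nc(X)$, then it lies in $X$.

Suppose (1) fails. Then there are $X\in\Xc$ and triangles with boundary in $\Lambda_\Xc$ containing rays which stay in $\Nc(X)$ for longer and longer times. Each ray eventually leaves $\Nc(X)$. Use $\Stab_\Gamma(X)$ to move the exit points into a compact set. The limit triangle contains a ray in $\Nc(X)$ and a point at distance $1$ from $X$, a contradiction.

If (2) fails, then arbitrarily long segments of $[u,x)$ lie in sets $\Nc(X_k)$ with $X_k\in\Xc$. Rescale at the points where the ray leaves these sets. By Lemma~\ref{lem:rescale} and~\eqref{eq:full} the limit line lies in a triangle in $\Cc$, and we reach the same contradiction.
\end{proof}

We use the dynamical description of relative hyperbolicity.

\begin{theorem}[Gerasimov~\cite{G}; see also~\cite{T,Y,GP}]\label{thm:gerasimov}
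Suppose a countable group acts on a compact metrizable space $M$ with at least three points, as a convergence group with limit set $M$, and co-compactly on pairs of distinct points. Then the parabolic points form finitely many orbits, the group is hyperbolic relative to their stabilizers, and $M$ is its Bowditch boundary. The group is finitely generated if these stabilizers are.
\end{theorem}

For a virtually torsion-free group, the parabolic points are exactly the fixed points of parabolic elements~\cite{T}. Boundary quotients like the one below appear in~\cite{Choi,W,IZb}.

\begin{proposition}\label{prop:criterion}
Suppose every cusp is convex and $\Xc$ is a saturated family whose ideal boundaries are pairwise disjoint. Suppose every non-trivial segment in $\Lambda_\Xc$ lies in a cusp. Then $\Gamma$ is hyperbolic relative to the stabilizers of the cusps and of the members of $\Xc$. Its Bowditch boundary is the space $M$ obtained from $\Lambda$ by collapsing each cusp and each $\partiali X$ to a point.
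\end{proposition}

\begin{proof}
A cusp cannot lie in $\partiali X$. Otherwise elements with arbitrarily small $\tau$ would preserve $X$, whereas $\sys$ is bounded below on $X$.

The relation defining $M$ is closed. Indeed, adjacency is a closed relation, and if $x_k,y_k\in\partiali X_k$ have non-adjacent limits, then the $X_k$ meet a compact set and so are finite in number. Thus $M$ is compact and metrizable. By Lemma~\ref{lem:limits}, $\Gamma$ acts on $M$ as a convergence group. By Proposition~\ref{prop:cusps} the limit set is $M$.

To prove co-compactness on pairs, let $\ell_k$ be lines whose two endpoints are distinct in $M$. By Proposition~\ref{prop:cusps}, after translating we may assume that $\ell_k$ converges to a line $\ell\subset\Cc$. If the endpoints of $\ell$ are distinct in $M$, we are done. Otherwise $\ell\subset X$ for some $X\in\Xc$. Then the intervals $\ell_k\cap\Nc(X)$ have lengths tending to infinity, and each has an endpoint in $\Omega$. Move these endpoints into a compact set using $\Stab_\Gamma(X)$. The new limit line has a ray in $\Nc(X)$ and is not contained in $X$. So exactly one of its endpoints lies in $\partiali X$, and again we are done.

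An infinite order element $g$ is parabolic when $Z(g)$ and $Z(g^{-1})$ have the same image in $M$. So every cusp and every $\partiali X$ is a parabolic point. Any other parabolic point is a component $\{x\}=Z(g)=Z(g^{-1})$. But then $\lambda_1(g)=\lambda_d(g)$, so $\{x\}$ is a cusp.

Now apply Theorem~\ref{thm:gerasimov}. If $M$ has only one point, then $\Gamma$ is itself the peripheral subgroup. If $M$ has two points, there are no parabolic elements by Observation~\ref{obs:invariant}, so $\Lambda$ is a pair of points and $\Gamma$ is virtually cyclic.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section every ideal face is a polytope. We first attach a closed ideal face to each piece of the thin part. Then we show that simplices stay out of the thin part, and deduce that these faces are whole components.

\subsection{Periodic vertices}
A \emph{vertex} of $\Lambda$ is an extreme point of $\overline\Cc$ lying in $\Lambda$. For $g$ of infinite order, let $Q(g)$ be the set of vertices fixed by a non-trivial power of $g$.

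\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item Every convex subset of $\Lambda$ preserved by a non-trivial power of $g$ lies in $\CH Q(g)$.
\item $Q(g)$ is finite and non-empty, and $Q$ is a labeling.
\item Suppose $c,g_k\in\Gamma_0\setminus\{1\}$ and each $g_k$ commutes with $c$. If $u_k\in\Cc$ converges to $w\in\Lambda$ and $\hil(u_k,g_ku_k)$ is bounded, then $w\in\CH Q(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smallest closed ideal face containing the set in (1) is a polytope preserved by the same power. This proves (1). Since $g$ fixes a point of $\Lambda$, it also shows that $Q(g)\neq\emptyset$.

For $\lambda>0$, the vectors $v\in K$ with $g^nv=\lambda^nv$ for some $n\geq1$ form a convex cone disjoint from $C$. This cone contains finitely many vertices, and only finitely many $\lambda$ occur. So $Q(g)$ is finite. If $h$ commutes with a power of $g$, then it permutes $Q(g)$, so $Q(g)\subset Q(h)$. This proves (2).

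In (3), if $g_k=g$ is constant, then $g$ preserves $F(w)\cap\Lambda$, and $Q(g)=Q(c)$. Otherwise let $T$ be as in Lemma~\ref{lem:limits}. Then $Tw=0$ or $Tw\in F(w)$. So $w$ lies in $\ker T\cap\Lambda$ or in $\overline{F(To)}\cap\Lambda$. Both sets are convex, and they are $c$-invariant since $T$ commutes with $c$.
\end{proof}

The proof of the next lemma is a Zassenhaus type argument.

\begin{lemma}\label{lem:normal}
If $x\in\Lambda$ and $\gamma_1,\dots,\gamma_n\in\Gamma$ preserve $F(x)$, then they normalize an infinite Abelian subgroup $L\subset\Gamma_0$.
\end{lemma}

\begin{proof}
If $x$ is conical, use Lemma~\ref{lem:centralizer}. Otherwise $\sys\to0$ along $[o,x)$. Let $\|\cdot\|_u$ be the operator norm for $|\cdot|_u$. If $\hil(u,gu)$ is very small, then many powers $g^{\pm j}$ have norm at most $2$, and by the pigeonhole principle some non-trivial power is close to $1$. So there are $u\in[o,x)$ and $g\in\Gamma_0\setminus\{1\}$ with $\|g-1\|_u$ as small as we like.

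The norms $\|\gamma_i^{\pm1}\|_u$ are bounded along the ray. Let $N_j$ be generated by the conjugates of $g$ by words of length at most $j$ in the $\gamma_i^{\pm1}$. By the Margulis lemma we can arrange that $N_j$ is virtually nilpotent for $j\leq d^2+1$. The identity components $\mathbf N_j$ of the Zariski closures increase with $j$, so $\mathbf N_j=\mathbf N_{j+1}$ for some $j\leq d^2$. Then $\Gamma_0\cap\mathbf N_j$ is an infinite nilpotent group normalized by the $\gamma_i$. Let $L$ be its center.
\end{proof}

All the non-trivial elements of such a group $L$ have the same label $Q(L)$.

\begin{lemma}\label{lem:kronecker}
There are $\epsilon_d>0$ and $n_d\geq1$ with the following property. If $g\in\Gamma_0\setminus\{1\}$ normalizes an infinite Abelian group $L\subset\Gamma_0$ and $\tau(g)<\epsilon_d$, then $g^{n_d}$ acts unipotently on $L$. In particular $Q(g)=Q(L)$.
\end{lemma}

\begin{proof}
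Let $A$ be the identity component of the real Zariski closure of $L$. The group $L\cap A$ embeds discretely in the quotient of $A$ by its maximal compact subgroup, which is a vector space. So $L\cong\Zb^m$ with $m\leq d^2$, and the eigenvalues of $g$ on $L$ are eigenvalues of $\mathrm{Ad}(g)$. They have modulus at most $e^{2\tau(g)}$. Only finitely many monic integer polynomials have bounded degree and bounded roots. So for small $\tau(g)$, Kronecker's theorem shows that these eigenvalues are roots of unity of bounded order. Finally, a unipotent automorphism of $L$ fixes a non-trivial element.
\end{proof}

Apply Lemma~\ref{lem:labels} to the labeling $Q$, with $\epsilon<\epsilon_d$. The convex hull of a thin value will be called a \emph{cusp face}.

\begin{proposition}\label{prop:cuspfaces}
Let $Q$ be a thin value, $\Delta=\CH Q$, and $P=\Stab_\Gamma(Q)$.
\begin{enumerate}
\item $\Delta$ is a closed ideal face, and it contains every $w\in\Lambda$ such that $F(w)$ meets $\Delta$.
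\item Distinct cusp faces are disjoint.
\item $P$ is virtually polycyclic.
\item $\overline{\Uc_Q}\cap\Lambda\subset\Delta$. Hence points of $\Lambda$ outside the cusp faces are conical.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking bounded powers, we find elements $g$ with label $Q$ which fix $Q$ pointwise and have arbitrarily small $\tau(g)$. Let $x$ be a sum of vectors representing the points of $Q$.

(1) If $x\in C$, then $\hil(x,gx)\leq\tau(g)$, contradicting discreteness. So $x\in\Lambda$. The set $\Lambda\cap V_x$ is convex, is $g$-invariant, and contains $Q$. By Lemma~\ref{lem:Q} it equals $\Delta$, and (1) follows.

(2) Two cusp faces which meet share a vertex. Choose elements $g,g'$ as above for the two faces. By Lemma~\ref{lem:normal} they normalize a common group $L$. By Lemma~\ref{lem:kronecker}, $Q(g)=Q(L)=Q(g')$.

(3) Suppose $h\in\Gamma_0\setminus\{1\}$ fixes $Q$ pointwise. Then $g$ and $h$ normalize a common group $L$, and $Q(L)=Q$. For $c\in L\setminus\{1\}$, the element $h^nch^{-n}\in L$ moves $h^no$ by a constant amount. By Lemma~\ref{lem:Q}, $(h^no)_{n\geq0}$ accumulates in $\Delta$. So $\lambda_1(h)$ is the eigenvalue of $h$ at some point of $Q$.

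The eigenvalues at the points of $Q$ define a homomorphism from a finite index subgroup of $P$ to an Abelian group. Every element of its kernel has $\lambda_1=1$, and so $\tau=0$. A discrete group with this property is virtually nilpotent~\cite[Section 5]{CLT}. So $P$ is a virtually solvable discrete linear group, and hence is virtually polycyclic~\cite[Chapter III]{R}.

(4) By (3), $P$ is finitely generated. It preserves $F(x)$, so it normalizes an infinite Abelian group $L\subset\Gamma_0$, and $Q(L)=Q$. By the Lie--Kolchin theorem a finite index subgroup of $P$ acts on $L\otimes\mathbb C$ by triangular matrices. Its elements which act unipotently form a group, so they fix a common $c\in L\setminus\{1\}$. By Lemma~\ref{lem:kronecker} there is $n$ such that $g^n$ commutes with $c$ whenever $Q(g)=Q$ and $\tau(g)<\epsilon$. Now apply Lemma~\ref{lem:Q}(3).
\end{proof}

Two facets of a polyhedral slice never lie in a common ideal face. So the proposition has the following consequence.

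\begin{observation}\label{obs:facets}
If two closed facets of a polyhedral slice in $\Cc$ meet, then the relative interior of one of them misses the cusp faces and consists of conical points.
\end{observation}

\subsection{Simplices of largest dimension}
Suppose $\Xc$ is a saturated family of simplices, possibly empty. Let $r$ be the largest dimension of a simplex with boundary in $\Lambda_\Xc$, and suppose $r\geq2$. We call the $r$-dimensional simplices with boundary in $\Lambda_\Xc$ \emph{top simplices}. By Lemma~\ref{lem:absorb} they form a closed family.

\begin{lemma}\label{lem:rank}
If a slice $F*p$ has boundary in $\Lambda_\Xc$, then $F$ has rank at most $r$. Every ideal face in $\Lambda_\Xc$ which is not contained in a cusp face has rank at most $r$.
\end{lemma}

\begin{proof}
Consider more generally a slice $F*A$ with boundary in $\Lambda_\Xc$, where $A$ is a simplicial cone and $F$ has rank at least two. The cone $F$ is a linear section of an ideal face, so it is polyhedral. By Observation~\ref{obs:facets}, it has a facet $f$ such that the points of $f*A$ are conical. Rescale towards one of them. We get a slice $\iota f*(\iota A*Ru)$ of the same dimension, with boundary in $\Lambda_\Xc$ by Lemma~\ref{lem:absorb}. Repeating this produces a simplex of the same dimension, which proves the first assertion. For the second, rescale towards a point in the relative interior of the face.
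\end{proof}

At most one facet of a top simplex lies in a cusp face. The others are ideal faces by the lemma. So the vertices of a top simplex are vertices of $\Lambda$.

\begin{lemma}\label{lem:thick}
The function $\sys$ has a positive lower bound on the union of the top simplices.
\end{lemma}

\begin{proof}
Suppose not. Then for some thin value $Q$ there are top simplices $S_k$ such that $S_k\cap\Uc$ contains a ball of radius $k$ in $S_k$, where $\Uc=\Uc_Q$. Let $\Delta=\CH Q$, and let $P\subset\Gamma_0$ be the pointwise stabilizer of $Q$. It acts co-compactly on $\partial\Uc$.

Let $\Rc$ be the set of pairs $(S,u)$ where $S$ is a top simplex and $u$ lies in an unbounded closed connected subset of $S\cap\partial\Uc$. Since continua can be truncated at any radius and limits of continua are continua, $\Rc$ is closed and $P\backslash\Rc$ is compact.

\medskip\noindent\fbox{Claim 1:} $\Rc$ is non-empty.\medskip

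Let $A_k$ be the connected component of $S_k\cap\Uc$ containing the ball. A ray in $S_k$ to a point outside $\Delta$ eventually leaves $\overline\Uc$. So $S_k\setminus\overline{A_k}$ has an unbounded connected component. Its frontier lies in $\partial\Uc$, and it is connected because $S_k\cong\Rb^r$ is unicoherent. This frontier separates a ball of radius $k$ from an unbounded set. Since $r\geq2$, its diameter tends to infinity. Translating by $P$ and taking a limit proves the claim.

\medskip
Choose $(S,u)\in\Rc$ so that $S$ has as many vertices in $\Delta$ as possible. Let $I\subset Q$ be the set of these vertices.

\medskip\noindent\fbox{Claim 2:} Suppose $S'$ and $S''$ are top simplices whose vertex sets contain $I$. Suppose $(S',u_k)\in\Rc$, the sequence $u_k$ leaves every compact set, and $\hil(u_k,S'')\leq1$. Then $S'=S''$.\medskip

Write $u_k=\sum_ic_{i,k}v_i$, where the $v_i$ are the vertices of $S'$, and let $m_k=\min_ic_{i,k}$. We may assume that each ratio $c_{i,k}/m_k$ converges in $[1,\infty]$. Call $v_i$ \emph{low} if the limit is finite.

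Choose $\gamma_k\in P$ so that $\gamma_k(S',u_k)$ converges in $\Rc$, and let $w_i=\lim\gamma_kv_i\in\Lambda$. The points $\gamma_ku_1\in\overline\Uc$ converge to a positive combination of those $w_i$ for which $v_i$ is low. So these $w_i$ lie in $\Delta$. Since $P$ fixes $I$ and $I$ has maximal size, every low vertex belongs to $I$.

Choose vectors $u_k''$ in the cone over $S''$ which are comparable to $u_k$. Their smallest coordinate is comparable to $m_k$, and we may assume it always belongs to the same vertex of $S''$. Let $\lambda\in C^*\setminus\{0\}$ vanish on the opposite facet. Then $\lambda(u_k)=O(m_k)$, so $\lambda$ vanishes at every vertex of $S'$ which is not low.

The closed ideal face $\Lambda\cap\ker\lambda$ therefore contains $\lim u_k\in\Delta$, as well as the vertices of $S'$ outside $\Delta$. So it is not contained in any cusp face, and it has rank at most $r$. It contains a facet of $S''$, so it equals that facet. Hence all the vertices of $S'$ lie in $\overline{S''}$, which proves the claim.

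\medskip\noindent\fbox{Claim 3:} $\Stab_P(S)$ is infinite.\medskip

Let $B\subset S\cap\partial\Uc$ be closed, connected and unbounded. Choose a divergent sequence $u_k\in B$ and distinct $\gamma_k\in P$ with $\gamma_k(S,u_k)\to(S_\infty,u_\infty)$. It suffices to show that $\gamma_kS=S_\infty$ for large $k$.

If not, Claim 2 shows that $\gamma_kB\cap\Nc(S_\infty)$ is bounded. So it contains a continuum joining $\gamma_ku_k$ to a point $y_k$ at distance $1$ from $S_\infty$. Since $\gamma_kS\to S_\infty$, the diameters of these continua tend to infinity. Move $y_k$ into a compact set using $P$ and take limits of both simplices. We obtain two distinct top simplices satisfying the hypotheses of Claim 2, a contradiction.

\medskip
So some $h\in P\setminus\{1\}$ fixes the vertices of $S$. By Observation~\ref{obs:facets}, the relative interior of some facet of $S$ contains a conical point $x\notin\Delta$. By Lemma~\ref{lem:centralizer}, an orbit of the centralizer of $h$ in $\Gamma_0$ accumulates in $F(x)$. This centralizer permutes the finite set $Q(h)\supset Q$, so it is virtually contained in $P$. Since $P$ preserves $\Uc$, the face $F(x)$ meets $\overline\Uc$. Then $x\in\Delta$ by Proposition~\ref{prop:cuspfaces}, a contradiction.
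\end{proof}

\begin{lemma}\label{lem:top}
The boundary of each top simplex is a component. The top simplices form finitely many orbits and have co-compact stabilizers.
\end{lemma}

\begin{proof}
Let $S$ have vertices $v_0,\dots,v_r$, and let $\lambda_i\in C^*\setminus\{0\}$ vanish on the facet opposite $v_i$. By Lemma~\ref{lem:thick} we can rescale along a ray in $S$ towards $v_0$. The slice $R(C)*\iota v_0$ contains a top simplex, whose boundary points are conical. So by~\eqref{eq:full} this slice has boundary in $\Lambda_\Xc$, and $V_{v_0}$ has codimension at most $r$ by Lemma~\ref{lem:rank}. Thus the elements of $C^*$ vanishing at $v_0$ are the non-negative combinations of $\lambda_1,\dots,\lambda_r$. The same holds at the other vertices.

Suppose $v_0$ lies in a cusp face $\Delta=\CH Q(g)$. Then a power of $g$ preserves $\ker\lambda_1,\dots,\ker\lambda_r$, so $\overline S\subset\Delta$ by Lemma~\ref{lem:Q}. This is absurd. So no vertex of $S$ lies in a cusp face, and by Lemma~\ref{lem:rank} each $\Lambda\cap\ker\lambda_i$ is a facet of $S$. A point adjacent to a point of $\partial S$ is adjacent to a vertex, and so lies in some $\ker\lambda_i$. Hence $\partial S$ is a component.

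Suppose top simplices $S_k\neq S$ converge to $S$. Then no ray in $S_k$ stays in $\Nc(S)$. Rescale at exit points, as in Lemma~\ref{lem:absorb}; this is possible by Lemma~\ref{lem:thick}. We obtain distinct top simplices $S',S''$ such that $S'\cap\Nc(S'')$ contains a ray. This is impossible, as their boundaries are distinct components. So the top simplices are locally finite, and the rest follows from Lemma~\ref{lem:thick}.
\end{proof}

\subsection{The end of the proof}
Start with $\Xc=\emptyset$. By Lemma~\ref{lem:top}, adding the top simplices to $\Xc$ gives a saturated family, and it decreases $r$. After finitely many steps no triangle has boundary in $\Lambda_\Xc$. By Lemma~\ref{lem:absorb}(2) and Proposition~\ref{prop:cuspfaces}(4), every non-trivial segment in $\Lambda_\Xc$ then lies in a cusp face.

A cusp face $\CH Q(g)$ does not meet $\partial S$ for $S\in\Xc$, since otherwise $g$ would permute the vertices of $S$. The cusp faces are also pairwise disjoint, so they are components. By Lemma~\ref{lem:Q}, $Z(g)$ meets $\CH Q(g)$. So the cusp faces are exactly the cusps.

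The boundary of a simplex of dimension at least two is contained in a component, which is neither a point nor a cusp. Hence $\Xc=\Sc$. The stabilizer of $S\in\Sc$ acts properly and co-compactly on $S$, and virtually by diagonal matrices. So it is virtually $\Zb^{\dim S}$. This proves (1), (2) and (3). Part (4) follows from Proposition~\ref{prop:criterion} and Theorem~\ref{thm:gerasimov}.\qed

\section{A closing lemma}\label{sec:closing}

We now drop the hypothesis on the faces. Suppose every cusp is convex and $\Xc$ is a saturated family. Let $\Lambda_0$ be the complement of the cusps in $\Lambda_\Xc$. It is a union of components, and its points are conical.

\begin{theorem}\label{thm:closing}
If $\Lambda_0$ contains a non-trivial segment, then $\Gamma$ has a subgroup isomorphic to $\Zb^2$ containing an element $\gamma\neq1$ with $Z(\gamma)=Z(\gamma^{-1})\subset\Lambda_0$.
\end{theorem}

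Here is an outline. We take faces of the largest possible rank and organize them into linear families, called pencils. A pencil of the largest possible size admits no further deformation (Lemma~\ref{lem:fill}). This forces certain extreme points of nearby pencils to lie on one algebraic set (Lemma~\ref{lem:rigid}). Recurrence then produces an element whose attracting fixed point lies on that set, and therefore on a boundary segment.

\subsection{Cones of largest rank}
Let $\Tc$ be the family of triangles with boundary in $\Lambda_0$. The boundary of a triangle never meets a cusp. So by Proposition~\ref{prop:cusps} and Lemma~\ref{lem:absorb}, $\Gamma$ acts co-compactly on the pointed triangles in $\Tc$. Moreover, every rescaling towards a point of $\Lambda_0$ with non-trivial face has its limit line in a member of $\Tc$.

Let $r\geq2$ be the largest rank of $F$, over all slices $F*p$ with boundary in $\Lambda_0$. Call such a slice an \emph{$r$-cone} if $F$ has rank $r$. It is a union of members of $\Tc$. By rescaling, every face in $\Lambda_0$ has rank at most $r$.

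\begin{lemma}\label{lem:cones}
If $F*p$ is an $r$-cone, then $F$ is a face, $p$ is an extreme point, and $V=\Span F\oplus V_p$. The projection of $v\in V$ to $\Span F$ lies in $F$ if and only if $v+tp\in C$ for some $t$.
\end{lemma}

\begin{proof}
The face containing $F$ has rank at most $r$, so it equals $F$. Rescale along a ray in $F*p$ towards $p$. The slice $R(C)*\iota F(p)$ has boundary in $\Lambda_0$, by~\eqref{eq:full} and the co-compactness of $\Tc$. For $v\in\Span F$ we have $Rv\in R(C)$ exactly when $v\in F$. So $R$ is injective on $\Span F$, and by maximality it has rank $r$. If $F(p)$ were non-trivial, this slice would have a boundary face of rank greater than $r$. The rest follows from Lemma~\ref{lem:rescale}.
\end{proof}

\subsection{Pencils}
\begin{definition}
A \emph{pencil of size $l\geq2$} consists of proper open convex cones $F\subset E\cong\Rb^r$ and $D\subset U\cong\Rb^l$, a bilinear map $\Phi:E\times U\to V$, and non-zero elements $a\in F^*$, $b\in D^*$, $e\in\overline D$, $p\in\Lambda_0$, such that:
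\begin{enumerate}
\item[(P1)] $\Sigma(\Phi):=\Phi(F\times D)$ is contained in $K\cap C$,
\item[(P2)] $b(e)=0$ and $\Phi(x,e)=a(x)p$ for all $x$,
\item[(P3)] for all $\xi\in F^*$ and $\eta\in D^*$, each of the forms $\xi\otimes b$ and $a\otimes\eta$ equals $\lambda\circ\Phi$ for some $\lambda\in C^*$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:cones}, an $r$-cone and any non-zero $a\in F^*$ give a pencil of size two: take $D$ to be a quadrant and $\Phi(x,z)=z_1x+z_2a(x)p$. If the image of a bilinear map $\Phi$ meets $C$, then the set of forms $\lambda\circ\Phi$ with $\lambda\in C^*$ is closed. So it is enough to check (P3) for dense sets of $\xi$ and $\eta$.

\begin{observation}\label{obs:pencil}
Let $\Phi$ be a pencil.
\begin{enumerate}
\item There are linear maps $\rho:V\to E$ and $\sigma:V\to U$ with $\rho\Phi(x,z)=b(z)x$ and $\sigma\Phi(x,z)=a(x)z$. We can take $\ker\rho=V_p$, and then $\rho v\in F$ if and only if $v+tp\in C$ for some $t$.
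\item If $z\in\partial D$ and $z+e\in D$, then $\Phi(F,z)*p$ is an $r$-cone and $z$ is an extreme point of $\overline D$.
\item Let $\Vc(\Phi):=\{v:a(\rho v)v=\Phi(\rho v,\sigma v)\}$. Then $\Sigma(\Phi)=\Vc(\Phi)\cap C$. Every $v\in\Vc(\Phi)\cap\overline C$ with $a(\rho v)>0$ lies in $\Phi(\overline F\times\overline D)$.
\item Let $\Phi_k$ be pencils of size $l$ with base points $(x_k,z_k)\in F_k\times D_k$. After applying elements of $G$, $\GL(E)$ and $\GL(U)$, a subsequence converges to a pencil of size $l$ with a base point.
\end{enumerate}
\end{observation}

\begin{proof}
Applying (P3) to bases of $E^*$ and $U^*$ gives $\rho$ and $\sigma$. The functionals defining $\rho$ vanish at $p$, so $V_p\subset\ker\rho$. For $z$ as in (2), conditions (P1)--(P3) show that $\Phi(x,z)+tp\in C$ exactly when $x\in F$ and $t>0$. So we have an $r$-cone, and Lemma~\ref{lem:cones} gives the rest of (1). If $z'$ and $z-z'$ lie in $\overline D$ and $x\in F$, then $\Phi(x,z')$ lies in the closure of the face $\Phi(F,z)$. Applying $\sigma$ gives $z'\in\Rb z$.

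The image of $\Phi$ lies in $\Vc(\Phi)$. Conversely, a vector $v\in\Vc(\Phi)$ with $a(\rho v)>0$ equals $\Phi(x,z)$ for some $x,z$ with $a(x),b(z)>0$. So (3) follows from (P3).

For (4), the points $\Phi_k(x_k,z_k)$ lie in $r$-cones, so we can make them converge using $G$. By Benz\'ecri's theorem we can make $(F_k,x_k)$ and $(D_k,z_k)$ converge. Normalize $a_k,b_k,e_k$ to have norm one. The maps $\Phi_k$ are bounded by positivity, and the conditions pass to the limit. The limit $p$ is non-zero by (P3), and it lies in $\Lambda_0$ because $\Tc$ is closed.
\end{proof}

By (1) the size of a pencil is at most $d$. Call a pencil \emph{maximal} if its size is as large as possible.

\begin{lemma}\label{lem:fill}
Suppose $\Phi$ is a maximal pencil and $s:E\to V$ is a linear map with $s(\overline F)\subset K$ and $\rho s=\mathrm{id}$. Then $s(x)\in\Phi(x,U)$ for every extreme point $x$ of $\overline F$ with $a(x)>0$.
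\end{lemma}

\begin{proof}
Suppose not. We will construct a larger pencil. On $U^+=U\oplus\Rb$ define
$$\Phi^+(x,(z,t))=\Phi(x,z)+ts(x),\qquad b^+(z,t)=b(z)+t.$$
Then $\rho\Phi^+(x,z)=b^+(z)x$ for $z\in U^+$. Fix $\bar x\in F$ and $\bar z\in D\times\Rb_{>0}$, and let $\bar u=\Phi^+(\bar x,\bar z)\in K\cap C$.

\medskip\noindent\fbox{Step 1:} Choosing the cone $D^+$.\medskip

Let $Y$ be the set of extreme points $x$ of $\overline F$ with $a(x)=1$ and $s(x)\notin\Phi(x,U)$. It is a non-empty $G_\delta$ subset of $E$, so it is a Baire space. For each point $z\in U^+$ with rational coordinates, the set $Y_z=\{x\in Y:\Phi^+(x,z)\geq0\}$ is closed in $Y$. Choose $x_*\in Y$ outside the frontiers of all the $Y_z$. Let $D^+$ be the interior of $\{z:\Phi^+(x_*,z)\geq0\}$. This cone contains $D\times\Rb_{>0}$, and it is proper because $\Phi^+(x_*,\cdot)$ is injective. Applying $\rho$ shows that $b^+\geq0$ on $D^+$.

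\medskip\noindent\fbox{Step 2:} Approximate positivity.\medskip

Let $z_1,z_2,\dots$ be the rational points of $D^+$. By Straszewicz's theorem, exposed points are dense among extreme points. So there are exposed points $x_k\to x_*$ lying in the interior of $Y_{z_1}\cap\dots\cap Y_{z_k}$. Choose $\xi_k\in F^*$ with $\xi_k(\bar x)=1$ which vanishes on $\overline F$ only along the ray through $x_k$. We claim that for some $M_k\geq1$,
\begin{equation}\label{eq:approx}
\Phi^+(x,z_j)+\xi_k(x)\left(\tfrac1k\bar u+M_kp\right)\geq0\qquad\text{for all }x\in\overline F\text{ and }j\leq k.
\end{equation}
By linearity it suffices to check this on extreme rays. It holds for those near $x_k$. Away from $x_k$ we have $\xi_k(x)>0$, so $\rho$ maps $\Phi^+(x,z_j)+\xi_k(x)\bar u/k$ into $F$. Observation~\ref{obs:pencil}(1) and compactness then provide $M_k$.

\medskip\noindent\fbox{Step 3:} Passing to the limit.\medskip

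The point $w_k=\Phi^+(x_k,\bar z)\in K$ is adjacent to $p$, since $\rho w_k\in\partial F$. So $w_k\in\Lambda_0$. Its face is non-trivial, and $p\leq cw_k$ for some $c$ independent of $k$. Rescalings towards $w_k$ have their limit lines in members of $\Tc$. So by the co-compactness of $\Tc$ we can choose $t_k\geq kM_k$ and $g_k\in G$ such that, with $u_k=w_k+\bar u/t_k$,
$$g_ku_k\to u_\infty\in C\qquad\text{and}\qquad g_kw_k\to w_\infty\in\Lambda_0.$$
Choose $h_k\in\GL(E)$ so that $h_k(F,x_k+\bar x/t_k)$ converges to some $(F_\infty,x_\infty)$. Since $x_*$ is extreme, $h_k^{-1}x\to a_\infty(x)x_*$ for some non-zero $a_\infty\in F_\infty^*$. Since $\Phi^+$ is positive on $F\times(D\times\Rb_{>0})$, we may also assume that
$$\Psi(x,z):=\lim_{k\to\infty}g_k\Phi^+(h_k^{-1}x,z)$$
exists. Note that $\Psi(x_\infty,\bar z)=u_\infty$.

For $x\in F_\infty$ we have $\xi_k(h_k^{-1}x)=O(1/t_k)$. So the second term of~\eqref{eq:approx} at $h_k^{-1}x$ is at most $O(1/k)u_k$. Hence $\Psi(x,z_j)\geq0$ for all $j$, and $\Psi(F_\infty\times D^+)\subset C$.

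For $\xi$ in the interior of $F_\infty^*$, a limit of the functionals $\xi h_k\rho g_k^{-1}\in C^*$ pulls back under $\Psi$ to $\xi\otimes b^+$. For $\lambda\in C^*$, a limit of $\lambda g_k^{-1}$ pulls back to $a_\infty\otimes\eta$, where $\eta=\lambda\Phi^+(x_*,\cdot)$. Such $\eta$ are dense in the dual cone of $D^+$. This proves (P3).

We have $\Psi(x,e)=a_\infty(x)p_\infty$, where $p_\infty=\lim g_kp$. This vector is non-zero by (P3), and $p_\infty\leq cw_\infty$. So $p_\infty\in\Lambda_0$, which proves (P2).

Finally, let $x\in\partial F_\infty$ be non-zero. Then $\Psi(x,\bar z)\in K$ is adjacent to $p_\infty$ by (P3). Its face contains $\Psi(x,D^+)$ and lies in $K$ by~\eqref{eq:full}. Every vector in $F_\infty$ is a sum of two boundary vectors, so (P1) holds. Thus $\Psi$ is a pencil, contradicting maximality.
\end{proof}

\subsection{Frames}
Let $n\geq1$ be the largest dimension of a properly embedded simplex in the cone $F$ of a maximal pencil. The vertices of such a simplex are extreme points of $\overline F$. Otherwise, we could apply Lemma~\ref{lem:rescale} to $F$ along a ray to a vertex, and Observation~\ref{obs:pencil}(4) would give a maximal pencil containing a larger simplex.

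\begin{definition}
Let $\Phi$ be a maximal pencil, let $x_0,\dots,x_n$ be vectors representing the vertices of an $n$-simplex in $F$, and put $y_0=x_1+\dots+x_n$. Let $z_0\in\partial D$ satisfy $z_0+e\in D$ and $b(z_0)=1$. If $\Phi(y_0,z)=b(z)\Phi(y_0,z_0)$ for all $z$, we call
$$(q,y,p):=\big(\Phi(x_0,z_0),\,\Phi(y_0,z_0),\,\Phi(x_0,e)\big)$$
a \emph{frame} of $\Phi$. Let $\Fc\subset V^3$ be the set of all frames.
\end{definition}

Applying $\sigma$ shows that $a(y_0)=0$. So $a(x_0)>0$, the third vector represents the point $p$ of the pencil, and $q+y+p=\Phi(x_0+y_0,z_0+e)\in C$. The points $q$ and $p$ are extreme in $\overline C$ by Lemma~\ref{lem:cones}. The set $\Fc$ is invariant under multiplying each of the three vectors by a positive number. By Observation~\ref{obs:pencil}(4), $G\backslash\Fc$ is compact.

To see that $\Fc$ is non-empty, start with data satisfying everything except the last condition, numbered so that $a(x_0)>0$. Take a limit, using elements $g_k\in G$, with base points $(x_0+y_0/k,\,z_0+e/k)$. The images of these base points are at least $1/k$ times a fixed vector in $C$, so $g_k/k$ is bounded. Since $z_0$ is extreme, a vector $z$ in the limit cone corresponds to vectors $z_k\to b_\infty(z)z_0$. Hence
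$$\lim g_k\Phi(y_0/k,z_k)=b_\infty(z)\lim g_k\Phi(y_0/k,z_0),$$
which is the last condition for the limit pencil.

\begin{lemma}\label{lem:rigid}
There is $\delta>0$ with the following property. Suppose $(q,y,p)$ is a frame, $u=q+y+p$, and $(q',y',p')$ is a frame of $\Phi'$ with
$$|q-q'|_u,\ |y-y'|_u,\ |p-p'|_u\leq\delta.$$
Then $q\in\Vc(\Phi')$.
\end{lemma}

\begin{proof}
Let $u(t)=q+(y+p)/t$ for $t\geq1$. Since $q$ is extreme, it suffices to show that $\hil(u(t),\Sigma(\Phi'))<1$ for all $t$. This holds at $t=1$ when $\delta$ is small. Suppose it fails for a sequence of pairs of frames with $\delta_k\to0$. Choose times $t_k$ at which the distance equals $1$.

Choose $g_k\in G$ so that $g_k(q_k,y_k/t_k,p_k/t_k)$ converges to a frame $(q,y,p)$ of a pencil $\Psi$. Let $x_0,y_0$ be the vectors defining this frame. With base points nearest to $u_k(t_k)$, the pencils $g_k\Phi_k'$ converge to a maximal pencil $\Psi'$.

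Since $u_k(t_k)\geq u_k/t_k$, we have $|\cdot|_{u_k(t_k)}\leq t_k|\cdot|_{u_k}$. Hence
$$g_ky_k'/t_k\to y\qquad\text{and}\qquad g_kp_k'/t_k\to p.$$
So the maps $\rho$ of $\Psi$ and $\Psi'$ both have kernel $V_p$. We may therefore identify the two cones $F$ so that these maps agree. The first limit then gives $\Psi'(y_0,z)=b'(z)y$ for all $z\in U'$. In particular $a'(y_0)=0$ and $a'(x_0)>0$.

For $z\in D'$ with $b'(z)=1$, Lemma~\ref{lem:fill} applies to $\Psi$ and $s=\Psi'(\cdot,z)$. Thus $\Psi'(x_0,U')\subset\Psi(x_0,U)$. These spaces have the same dimension, so they are equal. Hence $q+p=\Psi'(x_0,z')$ for some $z'$, and applying $\rho$ gives $b'(z')=1$. Then
$$q+y+p=\Psi'(x_0+y_0,z')\in\Vc(\Psi')\cap C=\Sigma(\Psi').$$
So the distance from $u_k(t_k)$ to $\Sigma(\Phi_k')$ tends to zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closing}}
Consider the flow $\theta_t(q,y,p)=(q,e^{-t}y,e^{-2t}p)$ on $\Fc$, and let $\Fc_0$ be the preimage of a minimal set in $G\backslash\Fc$. For a non-empty open set $O\subset\Fc_0$, let $W(O)\subset\Pb(V)$ be the Zariski closure of the set of first vectors of frames in $O$. Choose $O$ so small that Lemma~\ref{lem:rigid} applies to any two of its frames. By Noetherianity we may assume that $W(O')=W(O)$ for every non-empty open $O'\subset O$.

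Fix a frame $(q,y,p)\in O$ of a pencil $\Phi$. Then $W(O)\subset\Vc(\Phi)$. By recurrence there are $t_k\to\infty$ and $g_k\in G$ with $g_k\theta_{t_k}(q,y,p)\to(q,y,p)$. For large $k$, the map $g_k\theta_{t_k}$ takes a non-empty open subset of $O$ onto another one. So $g_k$ preserves $W(O)$.

Since $q$ and $p$ are extreme, $g_k^{-1}$ converges to a rank one projection onto $\Rb q$, and $e^{-2t_k}g_k$ converges to a rank one projection onto $\Rb p$. Fix a large $k$ and let $\gamma\in\Gamma_0$ be proportional to a positive power of $g_k^{-1}$. Then $\gamma$ and $\gamma^{-1}$ are proximal. Their attracting fixed points $\gamma^+$ and $\gamma^-$ lie in $\Lambda$, and $\gamma^+=\lim_{j\to\infty}\gamma^jq$ is close to $q$.

So $\gamma^+\in\Vc(\Phi)$ and $a(\rho\gamma^+)>0$. By Observation~\ref{obs:pencil}(3), $\gamma^+=\Phi(x,z)$ with $(x,z)$ in the boundary of $F\times D$. By (P3), $\gamma^+$ is adjacent to $p$ if $x\in\partial F$, and to $y$ if $z\in\partial D$. Thus $Z(\gamma)$ lies in $\Lambda_0$ and is not a point.

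\medskip\noindent\fbox{Claim:} $\gamma$ fixes a point $w\in\Lambda\setminus\{\gamma^+\}$ adjacent to both $\gamma^+$ and $\gamma^-$.\medskip

If $\gamma^+$ and $\gamma^-$ are adjacent, take $w=\gamma^-$. Otherwise let $\lambda^\pm\in C^*$ be the eigenfunctionals dual to $\gamma^\pm$, and let $v\neq\gamma^+$ be adjacent to $\gamma^+$. Then $\gamma^{-j}v$ does not converge to $\gamma^-$, so $\lambda^-(v)=0$. Its accumulation points therefore lie in $\Lambda\cap\ker\lambda^+\cap\ker\lambda^-$. This set is non-empty, compact, convex and $\gamma$-invariant, so it contains a fixed point $w$. This proves the claim.

\medskip
In particular $Z(\gamma)=Z(\gamma^{-1})$. The element $\gamma$ preserves the face $F(\gamma^++w)$ and has unbounded orbits in it, so this face contains neither $\gamma^+$ nor $\gamma^-$. By Lemma~\ref{lem:centralizer}, an orbit of the centralizer $H$ of $\gamma$ in $\Gamma_0$ accumulates in this face. So $\langle\gamma\rangle$ has infinite index in $H$.

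Suppose every element of $H$ had a positive power in $\langle\gamma\rangle$. Then the logarithm of the eigenvalue at $\gamma^+$ would embed $H$ in a copy of $\mathbb Q$. Discrete Abelian linear groups are finitely generated, so $H$ would be cyclic, a contradiction. Hence $\langle\gamma,h\rangle\cong\Zb^2$ for some $h\in H$.\qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Let $P_i$ act co-compactly on $X_i$, with $\partiali X_i=\Lambda(P_i)$, and let $\Xc$ be the family of translates of the $X_i$. If $\partiali(\gamma X_i)$ meets $\partiali X_j$, then some ray stays at bounded distance from both sets. By the pigeonhole principle $\gamma P_i\gamma^{-1}\cap P_j$ is infinite, so $i=j$ and $\gamma\in P_i$. Thus the ideal boundaries are pairwise disjoint and $\Stab_\Gamma(X_i)=P_i$.

\subsection{The equivalences}
The implication $(2)\Rightarrow(3)$ is Proposition~\ref{prop:criterion}. The implication $(3)\Rightarrow(1)$ holds because a $\Zb^2$ in a relatively hyperbolic group is conjugate into a peripheral subgroup.

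If (2) fails, take the group $\Zb^2$ and the element $\gamma$ given by Theorem~\ref{thm:closing}. Then $\gamma$ preserves no cusp, by Observation~\ref{obs:invariant}. It preserves no $X\in\Xc$ either, since otherwise $Z(\gamma)\subset\partiali X$. So (1) fails.\qed

\subsection{Proof of Corollary~\ref{cor:cc}}
The conditions are necessary in any finitely generated relatively hyperbolic group~\cite{DS}. For the converse, recall that a convex co-compact group has no cusps and is quasi-isometric to $\Cc$. So it suffices to show that an infinite strongly quasi-convex subgroup $P$ is saturated.

Let $Z$ be the set of $x\in\Lambda$ such that $[o,x)$ stays at bounded distance from $Po$. The bound can be taken to be a constant $M$ independent of $x$. Indeed, following the ray to a point nearest to $\gamma o\in Po$ and then going straight to $\gamma o$ gives a $(3,0)$-quasi-geodesic. Let $X$ be the closed convex hull of the $M$-neighborhood of $Po$ in $\Cc$. By quasi-convexity and Carath\'eodory's theorem, $X$ lies at bounded distance from $Po$. So $P$ acts co-compactly on $X$ and $\partiali X=Z$.

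Suppose $x\in Z$ is adjacent to $w\in\Lambda$. Choose $\alpha$ in the interior of $C^*$ and scale so that $\alpha(o)=\alpha(x)=\alpha(w)=1$. Choose $\lambda\in C^*$ with $\lambda(x)=\lambda(w)=0$ and $\lambda(o)=1$. The function $\beta=\frac12\log(\alpha/\lambda)$ is $1$-Lipschitz on $\Omega$. For $1\leq t<t'$ consider the polygonal path with vertices
$$o+tx,\qquad o+tw,\qquad o+t'w,\qquad o+t'x.$$
The function $\beta$ is constant on the first and third sides. On the second side it agrees with arc length up to a bounded error. Take $t'$ so large that $\ell=\frac12\log(t'/t)$ exceeds the length of the first side. Then the third side has length at most $3\ell$.

It follows that the path is a quasi-geodesic with constants independent of $t$. Its endpoints lie on $[o,x)$, so $o+tw$ stays at bounded distance from $Po$. Hence $w\in Z$.\qed

\section{Proof of Corollary~\ref{cor:three}}\label{sec:three}

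\begin{lemma}\label{lem:facet}
Suppose $\Gamma$ is torsion-free and $\Gamma\backslash\Omega$ has finite volume. If $C$ has a face of rank $d-1$, then $C=F*p$ for some $F$ and $p$.
\end{lemma}

\begin{proof}
Vinberg's duality map from $\Omega$ to its dual is equivariant, and it is bi-Lipschitz by Benz\'ecri's theorem. So the dual manifold also has finite volume. The conclusion is self-dual, so we may assume instead that $V_p=\Rb p$ for some $p\in\partial\Omega$. By Lemma~\ref{lem:rescale} it is enough to show that $p$ is conical.

Let $H=\Stab_\Gamma(p)$, and let $\phi_t$ be the unit speed flow towards $p$ along the lines through $p$. These lines are parametrized by a properly convex domain $\Omega'\subset\Pb(V/\Rb p)$. Let $\mu$ be the measure on $\Omega$ obtained by integrating arc length against the Hilbert volume of $\Omega'$. It is invariant under $H$ and $\phi_t$. Since $\Omega\to\Omega'$ is $1$-Lipschitz, $\mu$ is at most a constant multiple of the Hilbert volume.

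For $u\in C$, the convex body $B_u=\{\lambda\in C^*:\lambda(u)\leq1\}$ lies in the unit ball of the norm dual to $|\cdot|_u$. Let $N$ be the set of $u$ such that the facet $\{\lambda\in B_u:\lambda(p)=0\}$ contains a $(d-1)$-ball of radius $c$ for this norm. For small $c$ the set $N$ has non-empty interior. It is $H$-invariant. It is also forward invariant under the flow, because replacing $u$ by $u+tp$ leaves the facet unchanged and increases the dual norm.

Distinct translates of $p$ give distinct facets of $B_u$. Comparing areas shows that $H\backslash N\to\Gamma\backslash\Omega$ has bounded multiplicity. So $\mu(H\backslash N)<\infty$, and $p$ is conical by Poincar\'e recurrence.
\end{proof}

In the setting of the corollary, the lemma shows that every boundary face has dimension at most one. So Theorem~\ref{thm:main} applies to $(\Omega,\Omega,\Gamma)$.

Two triangles which meet in the three dimensional domain $\Omega$ share a line, and so share a boundary point. Hence distinct triangles have disjoint closures. They form finitely many orbits and have co-compact stabilizers, so they project to finitely many embedded tori and Klein bottles.

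If there is a cusp, then $M$ is non-compact, so $\Gamma$ has cohomological dimension at most two. The virtually polycyclic cusp stabilizers then have Hirsch length at most two, so they are virtually Abelian of rank at most two.\qed

\begin{thebibliography}{DGK24}

\bibitem[BM20]{BM} S. Ballas and L. Marquis, \emph{Properly convex bending of hyperbolic manifolds}, Groups Geom. Dyn. 14 (2020).

\bibitem[BS91]{BS} V. Bangert and V. Schroeder, \emph{Existence of flat tori in analytic manifolds of nonpositive curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. 24 (1991).

\bibitem[Ben06]{B06} Y. Benoist, \emph{Convexes divisibles IV}, Invent. Math. 164 (2006).

\bibitem[Bz60]{Bz} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960).

\bibitem[BV23]{BV} P.-L. Blayac and G. Viaggi, \emph{Divisible convex sets with properly embedded cones}, arXiv:2302.07177.

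\bibitem[Choi]{Choi} S. Choi, \emph{Real projective orbifolds with ends and their deformation spaces}, monograph.

\bibitem[CLT15]{CLT} D. Cooper, D. Long, and S. Tillmann, \emph{On convex projective manifolds and cusps}, Adv. Math. 277 (2015).

\bibitem[CT20]{CT} D. Cooper and S. Tillmann, \emph{On properly convex real-projective manifolds with generalized cusp}, arXiv:2009.06569.

\bibitem[CM14]{CM} M. Crampon and L. Marquis, \emph{Finitude g\'eom\'etrique en g\'eom\'etrie de Hilbert}, Ann. Inst. Fourier 64 (2014). Erratum/addendum by P.-L. Blayac and L. Marquis in arXiv:1202.5442.

\bibitem[DGK24]{DGK} J. Danciger, F. Gu\'eritaud, and F. Kassel, \emph{Convex cocompact actions in real projective geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem[DS05]{DS} C. Dru\c{t}u and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

\bibitem[Ger09]{G} V. Gerasimov, \emph{Expansive convergence groups are relatively hyperbolic}, Geom. Funct. Anal. 19 (2009).

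\bibitem[GP15]{GP} V. Gerasimov and L. Potyagailo, \emph{Non-finitely generated relatively hyperbolic groups and Floyd quasiconvexity}, Groups Geom. Dyn. 9 (2015).

\bibitem[HK05]{HK} G. C. Hruska and B. Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. 9 (2005).

\bibitem[IZ19]{IZa} M. Islam and A. Zimmer, \emph{A flat torus theorem for convex co-compact actions of projective linear groups}, arXiv:1907.03277.

\bibitem[IZ21]{IZ} M. Islam and A. Zimmer, \emph{Convex co-compact groups with one dimensional boundary faces}, arXiv:2104.05056.

\bibitem[IZ22]{IZb} M. Islam and A. Zimmer, \emph{The structure of relatively hyperbolic groups in convex real projective geometry}, arXiv:2203.16596.

\bibitem[Rag72]{R} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Tuk98]{T} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. 501 (1998).

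\bibitem[Wei23]{W} T. Weisman, \emph{Dynamical properties of convex cocompact actions in projective space}, J. Topol. 16 (2023).

\bibitem[Yam04]{Y} A. Yaman, \emph{A topological characterisation of relatively hyperbolic groups}, J. Reine Angew. Math. 566 (2004).

\end{thebibliography}

\end{document}
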